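\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\def\Pn{{\rm Pn}}
\def\PII{{\rm P2}}
\def\PIII{{\rm P3}'}
\def\PIV{{\rm P4}}
\def\PV{{\rm P5}}
\def\PVI{{\rm P6}}
\def\vect{\boldsymbol{\theta}}
\def\vecT{\boldsymbol{\Theta}}
\def\vs{\mathbf{s}}
\def\vv{\mathbf{v}}
\def\vz{\mathbf{z}}
\def\vn{\mathbf{n}}
\def\ve{\mathbf{e}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ord{\mathop{\rm ord}\nolimits}
\newcommand{\statement}[2]{\medskip\noindent\textbf{#1}. \textit{#2}\medskip}
\newcommand{\proof}{\noindent\textit{Proof}. }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Birational transformations of any degree of the Painlev\'e equations,
their denominators and their contiguity relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

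\begin{abstract}
We extend to any degree the description, due to Conte and Musette, of the first
degree birational transformations of the Painlev\'e equations. For all values
of the monodromy exponents, the degree of a transformation of Okamoto's group
is the squared length, rounded up, of a shift of these exponents, and the
transformations are in one-to-one correspondence with an explicit set of
lattice points. For each of them we decide the conjecture that a denominator
defines an equation with the Painlev\'e property. The conjecture is false in
general: a noninvariant factor has this property only if its degree is one or,
when enough exponents vanish, two or four. Finally, for generic parameters, the
degrees of the relation between any three contiguous solutions of the sixth
equation are the squared sides of a lattice triangle.
\end{abstract}

\noindent\textit{Keywords}: Painlev\'e equations, birational transformation,
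contiguity relation, space of initial conditions, Painlev\'e property.

\tableofcontents

\section{Introduction}

Our aim is to describe the \textit{birational transformations} of the
Painlev\'e equations $\Pn$, $n=2,\dots,6$, without any restriction on their
degree. Such a transformation is a pair of rational relations
\begin{equation}
u=f(U',U,x),\qquad U=F(u',u,x),
\label{eqbira}
\end{equation}
which exchanges the solutions $U$ and $u$ of two copies of $\Pn$, with
monodromy exponents $\vecT$ and $\vect$. Its \textit{degree} $d$ is the degree
of $f$ in $U'$.

For $\PVI$, Garnier \cite{Garnier} gave a second degree realization of the
shifts of exponents found by Schlesinger \cite{Schlesinger}. Okamoto
\cite{OkamotoStudies} then built for each $\Pn$ an extended affine Weyl group
of transformations. Conte and Musette \cite{CM,CM2} recovered the first degree
transformation of $\PVI$ from the singularity structure. By confluence they
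arranged the first degree transformations of all the $\Pn$ in two sequences,
called normal and biased, and they computed the contiguity relation for $\PVI$.
Their resolution was shortened by the following statement, which extends an
assumption of Fokas and Ablowitz \cite{FA}.

\statement{Conjecture \cite[\S3]{CM}}{If a birational transformation exchanges
two ordinary differential equations (ODEs) with the Painlev\'e property, then
equating one of its denominators to zero yields an ODE which again has this
property.}

Higher degrees are governed by the surfaces of Okamoto \cite{Okamoto1979} and
Sakai \cite{Sakai}. Takenawa \cite{Takenawa} computed degrees as intersection
numbers on these surfaces and deduced the quadratic growth of the degrees of
iterates, see also \cite{Mase}. The interpretation of denominators as
exceptional curves is found in \cite{KNY}, and it is used in \cite{RS} to
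follow the poles of solutions. We borrow both ideas. On the explicit side,
Clarkson, Dunning and Mitchell \cite{CDM} have recently written fourteen second
degree transformations of $\PV$, and they observe that products often have a
lower degree than expected. For generic parameters, the degree of any given
product can be extracted from the lattice action of \cite{Sakai}. We know of no
closed formula valid for all parameters, of no enumeration in arbitrary degree,
and of no decision of the above conjecture. These are obtained here.

The article proceeds as follows. Section \ref{secElementary} writes the first
degree transformations in a form common to the five equations.

In Section \ref{secSurface}, we establish a congruence which links the action
on the exponents to the action on the surface.

In Section \ref{secDegree}, we deduce that $d=\lceil\|\vs\|^2\rceil$, where
$\vs$ is the shift of the exponents (Theorem 1), and we enumerate the
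transformations of each degree (Theorem 2). The case $d=1$ gives back the two
sequences of \cite{CM}.

In Section \ref{secDenominators}, we give a necessary and sufficient condition
for a denominator to have the Painlev\'e property, in any degree and for all
values of the exponents (Theorem 3).

In Section \ref{secContiguity}, we find the exact degrees of the contiguity
relation between three solutions of $\PVI$ (Theorem 4).

Throughout, $x$ is left unchanged, and a birational transformation means a
product of the elementary transformations of Section \ref{secElementary}, that
is, an element of Okamoto's group. We do not discuss whether there are others
(for $\PII$ there are none \cite{EN}). A tilde marks the objects attached
to~$u$.

\section{The elementary transformations}
\label{secElementary}

We write the equations as
\begin{align*}
\PVI:\ U''&=\frac12\Big[\frac1U+\frac1{U-1}+\frac1{U-x}\Big]U'^2
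 -\Big[\frac1x+\frac1{x-1}+\frac1{U-x}\Big]U'\\
&\quad+\frac{U(U-1)(U-x)}{2x^2(x-1)^2}\Big[\Theta_\infty^2-\frac{\Theta_0^2x}{U^2}
 +\frac{\Theta_1^2(x-1)}{(U-1)^2}+\frac{(1-\Theta_x^2)x(x-1)}{(U-x)^2}\Big],\\
\PV:\ U''&=\Big[\frac1{2U}+\frac1{U-1}\Big]U'^2-\frac{U'}x
 +\frac{(U-1)^2}{2x^2}\Big[\Theta_\infty^2U-\frac{\Theta_0^2}U\Big]
 -\frac{\lambda\Theta_1U}x-\frac{\lambda^2U(U+1)}{2(U-1)},\\
\PIV:\ U''&=\frac{U'^2}{2U}+\frac32U^3+4xU^2+2(x^2-\lambda\Theta_\infty)U
 -\frac{2\Theta_0^2}U,\qquad\lambda^2=1,\\
\PIII:\ U''&=\frac{U'^2}U-\frac{U'}x+\frac{2\mu\Theta_\infty U^2+\mu^2U^3}{4x^2}
 -\frac{\lambda\Theta_0}{2x}-\frac{\lambda^2}{4U},\\
\PII:\ U''&=2U^3+xU-\frac{\lambda\Theta_\infty}2,\qquad\lambda^2=1,
\end{align*}
with $\lambda,\mu\ne0$. For $\PIV$ and $\PII$, these exponents are twice those
of \cite{CM}. Each equation has $m$ \textit{singular values} $a$, with
multiplicities $n_a$ of sum four, listed in Table \ref{TableData}. We set
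\begin{equation}
N=1-\sum_a\Theta_a,\qquad \vn=(n_a),\qquad
\|\vz\|^2=\sum_a\frac{z_a^2}{n_a},
\end{equation}
and we denote by $\ve_a$ the standard basis of $\RR^m$. A singular value is
called \textit{degenerate} if $n_a=1$ and $\Theta_a=0$.

\begin{table}[ht]
\caption{The singular values, their multiplicities and the function $R$. The
constant $\lambda$ is attached to the last singular value with $n_a>1$, and
$\mu$ to the value $\infty$ of $\PIII$.}
\label{TableData}
\begin{center}
\renewcommand{\arraystretch}{2}
\begin{tabular}{|l|l|l|l|}
\hline
 & $a$ & $n_a$ & $R$\\ \hline
$\PVI$ & $\infty,0,1,x$ & $1,1,1,1$ &
$\dfrac{x(x-1)U'}{U(U-1)(U-x)}+\dfrac{\Theta_0}U+\dfrac{\Theta_1}{U-1}
+\dfrac{\Theta_x-1}{U-x}$\\
$\PV$ & $\infty,0,1$ & $1,1,2$ &
$\dfrac{xU'}{U(U-1)^2}+\dfrac{\Theta_0}U+\dfrac{\Theta_1-1}{U-1}
+\dfrac{\lambda x}{(U-1)^2}$\\
$\PIV$ & $\infty,0$ & $3,1$ &
$\dfrac{U'}{2U}+\dfrac{\Theta_0}U+\lambda\Big(\dfrac U2+x\Big)$\\
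$\PIII$ & $\infty,0$ & $2,2$ &
$\dfrac{xU'}{U^2}+\dfrac{\Theta_0-1}U+\dfrac{\lambda x}{2U^2}-\dfrac\mu2$\\
$\PII$ & $\infty$ & $4$ & $2U'+\lambda(2U^2+x)$\\ \hline
\end{tabular}
\end{center}
\end{table}

Near a singular value, let $w=U-a$, or $w=1/U$ if $a=\infty$. The solutions
which cross a nondegenerate value $a$ form two families. Along the family
$(a,+)$, the function $R$ stays finite if $a$ is finite, and $UR\to-N$ if
$a=\infty$. The family $(a,-)$ is defined in the same way after changing the
sign of $\Theta_a$ and of the constant attached to $a$, if any. Each family
thus prescribes the first $n_a$ Taylor coefficients of $w'$ as a function of
$w$, and the first of them is not zero.

The \textit{elementary transformations} are the following
\cite{OkamotoStudies,CM}.
\begin{enumerate}
\item The sign changes: $u=U$, and the two families at one singular value are
exchanged.
\item The homographies on $U$ which preserve the form of the equation. They
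permute the singular values together with their exponents and their families.
\item The normal transformation, which conserves $\lambda,\mu$,
\begin{equation}
u=U+\frac NR,\qquad \vect=\vecT+\frac N2\,\vn,\qquad
\tilde R=R,\quad\tilde N=-N.
\label{eqnormal}
\end{equation}
\item The biased transformations of Gromak and Lukashevich, which change the
sign of $\lambda$,
\begin{align}
\PV:\ & u=1-\frac{2\lambda x}{(U-1)\big((U-1)R+N\big)},&
\vect&=\Big(\frac N2,\ \frac N2+\Theta_1,\ \Theta_0-\Theta_\infty\Big),
\label{eqbiased5}\\
\PIV:\ & u=-\lambda R,&
\vect&=\Big(\frac N2+\Theta_\infty-\Theta_0,\ \frac N2\Big).
\label{eqbiased4}
\end{align}
\end{enumerate}
Each acts on the exponents by a real affine map whose linear part preserves the
norm.

In a product, a factor is \textit{idle} if it is a sign change at a degenerate
value, or a normal transformation applied when $N=0$. An idle factor changes
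neither the solution nor the parameters, so it can be deleted. Every
transformation is therefore a \textit{reduced} product, meaning one with no
idle factor. The composition $\varphi$ of the affine maps of the factors of a
reduced product is its \textit{affine representation}, and we put
\begin{equation}
\vs=\varphi(0),\qquad \vv=\varphi^{-1}(0),\qquad \|\vs\|=\|\vv\|.
\end{equation}

\section{The fundamental congruence}
\label{secSurface}

Fix a generic $x$. The pairs $(U,U')$ are the points of the tangent bundle of
the $U$-sphere. We complete it by the section $U'=\infty$, denoted $D_*$, whose
self-intersection is $-2$. The family $(a,\pm)$ defines $n_a$ infinitely near
points, and blowing up these eight points gives Okamoto's surface $S$.

Let $H$ be the class of the fibres of $U$, and $\cE_{a,i}^\pm$,
$1\le i\le n_a$, the exceptional classes. The last exceptional curve is
$E_a^\pm=\cE_{a,n_a}^\pm$, and the proper transform of the fibre $U=a$ is
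$F_a=H-\cE_{a,1}^+-\cE_{a,1}^-$. The divisor
\[
D=2D_*+\sum_a\Big(n_aF_a+\sum_{\pm}\sum_{i<n_a}(n_a-i)
(\cE_{a,i}^\pm-\cE_{a,i+1}^\pm)\Big)
\]
is anticanonical. Its components are $(-2)$-curves, which form the diagram
$D_4^{(1)}$, $D_5^{(1)}$, $E_6^{(1)}$, $D_6^{(1)}$, $E_7^{(1)}$ for
$\PVI,\dots,\PII$ respectively.

At a degenerate value, one first blows up $w=w'=0$ (label $+$), then the point
where the exceptional curve meets the transform of the fibre (label $-$). Now
$E_a^-$ is a $(-1)$-curve and $E_a^+=E_a^-+C_a$, with $C_a$ a $(-2)$-curve. The
fibre is $F_a+2E_a^-+C_a$, and in the chart
\begin{equation}
w=\tau^2r,\qquad w'=\tau r
\label{eqchart}
\end{equation}
the curves $E_a^-$ and $C_a$ are $\tau=0$ and $r=0$. The equation reads
$w''=w'^2/(2w)+O(w,w')$, whence $\tau'=1/2+O(\tau)$ and $r'=O(r)$.

We use two known facts, valid for all values of the exponents.
\begin{itemize}
\item[(A)] The Painlev\'e flow is holomorphic outside $D$
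\cite{Okamoto1979,Takano}. There it is transverse to each irreducible $E_a^\pm$
and tangent to each $C_a$, as the previous local expressions show.
\item[(B)] Every elementary transformation extends to an isomorphism
$S\to\tilde S$ which maps $D$ onto $\tilde D$ \cite{Sakai,NTY}.
\end{itemize}
Accordingly, we identify $S$ and $\tilde S$.

Let $\cD$ be the real span of the components of $D$, and let $\equiv$ denote
equality of classes modulo $\cD$. The classes
\[
\xi_a=\frac1{n_a}\sum_i(\cE_{a,i}^+-\cE_{a,i}^-)
\]
are orthogonal to $\cD$, to $H$ and to each other, and $\xi_a^2=-2/n_a$. Since
$H\cdot D=2$, the classes $H,\xi_a$ are independent modulo $\cD$. Define
\[
\Omega(\vz)=H-\sum_az_a\xi_a .
\]
As $H\equiv E_a^++E_a^-$ and $\xi_a\equiv E_a^+-E_a^-$, one has
\begin{equation}
\Omega(0)=H,\qquad \Omega(\pm\ve_a)\equiv2E_a^\mp .
\label{eqvertices}
\end{equation}

\statement{Lemma}{For a reduced product with affine representation $\varphi$,
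\begin{equation}
\tilde\Omega(\varphi(\vz))\equiv\Omega(\vz)\qquad\hbox{for all }\vz\in\RR^m.
\label{eqcongruence}
\end{equation}}

\proof It is enough to treat one nonidle factor, and to check
(\ref{eqcongruence}) at $m+1$ affinely independent points. For sign changes and
homographies it is immediate.

For the normal transformation, $N\neq0$ and a generic fibre $u=c$ is the curve
$R=N/(c-U)$. This section meets $D_*$ once and passes through exactly the four
points labelled $+$. Therefore
\[
\tilde H=D_*+3H-\sum_{a,i}\cE_{a,i}^+\equiv\Omega(\vn/2),
\]
which is (\ref{eqcongruence}) at $\vz=\vn/2$, since $\varphi(\vn/2)=0$.

The class $\tilde H$ is orthogonal to $E_a^-$ and to the components of $D$
other than $D_*$, and $u=U$ on $D_*$. Hence $E_a^-$ is a $(-1)$-curve of the
fibre $u=a$. If $a$ is degenerate for $u$, it can only be $\tilde E_a^-$.
Otherwise we must exclude $\tilde E_a^+$. For finite $a$, the function
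$\tilde R=R$ is finite on $\tilde E_a^+$ and infinite on $E_a^-$. For
$a=\infty$, the function $u\tilde R+\tilde N=UR$ vanishes on
$\tilde E_\infty^+$, while on $E_\infty^-$ it is infinite ($n_\infty>1$) or
equal to $-2\theta_\infty\neq0$ ($n_\infty=1$). Thus $\tilde E_a^-=E_a^-$ in
all cases. This is (\ref{eqcongruence}) at $\vz=\ve_a$, a fixed point of
$\varphi$.

For the biased transformations, one inserts the expansion of each family in
(\ref{eqbiased5}) and (\ref{eqbiased4}), remembering that
$\tilde\lambda=-\lambda$. The result, which also holds at degenerate values, is
\[
\begin{array}{llll}
\PV: & \hbox{on }E_0^-: & u=1,\ u'=-\lambda, & E_0^-=\tilde E_1^-,\\
 & \hbox{on }E_\infty^-: & u=1,\ u'=\lambda, & E_\infty^-=\tilde E_1^+,\\
 & \hbox{on }E_1^-: & u=0,\ xu'=\theta_0, & E_1^-=\tilde E_0^-,\\
 & \hbox{on }E_1^+: & u=\infty,\ x(1/u)'=\theta_\infty, & E_1^+=\tilde E_\infty^-,\\[1mm]
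\PIV: & \hbox{on }E_0^-: & u=\infty,\ u'\sim\lambda u^2, & E_0^-=\tilde E_\infty^+,\\
 & \hbox{on }E_\infty^-: & u=\infty,\ u'\sim-\lambda u^2, & E_\infty^-=\tilde E_\infty^-,\\
 & \hbox{on }E_\infty^+: & u=0,\ u'=2\theta_0, & E_\infty^+=\tilde E_0^-.
\end{array}
\]
For $\PV$, the map $\varphi$ exchanges $\ve_0$ with $\ve_1$ and $\ve_\infty$
with $-\ve_1$. For $\PIV$, it fixes $\ve_\infty$ and exchanges $\ve_0$ with
$-\ve_\infty$. By (\ref{eqvertices}), this proves (\ref{eqcongruence}). \qed

\section{The transformations of given degree}
\label{secDegree}

\subsection{The degree}

\statement{Theorem 1}{For all values of the exponents, a reduced product and
its inverse have the degree
\begin{equation}
d=\big\lceil\|\vs\|^2\big\rceil .
\label{eqdegree}
\end{equation}
More generally, the transformation which links two transforms $u_1,u_2$ of $U$
has the degree $\lceil\|\vv_1-\vv_2\|^2\rceil$.}

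\proof Let $H_i$ be the class of the fibres of $u_i$. On a generic fibre of
$u_1$, the derivative $u_1'$ is a coordinate, so the degree is $H_1\cdot H_2$.
By the Lemma, $H_i\equiv\Omega(\vv_i)$. Thus
$H_1-H_2=\sum_a(v_{2,a}-v_{1,a})\xi_a+Z$ with $Z\in\cD$, and squaring gives
\[
H_1\cdot H_2=\|\vv_1-\vv_2\|^2-Z^2/2 .
\]
The intersection numbers of $Z$ with the components of $D$ are those of
$H_1-H_2$, and they determine $Z$ up to a multiple of $D$. Each $H_i$ meets a
single component, once, and this component is the image of $D_*$ under a
symmetry of the diagram. If it is the same for $H_1$ and $H_2$, then $Z^2=0$.

Otherwise the equation is $\PV$ or $\PIV$, since in the other three diagrams
every symmetry fixes $D_*$. By symmetry we may call the two components $D_*$
and $D_*'$. For $\PV$, one has $D_*'=F_1$ and $Z=-D_*-(F_0+F_\infty)/2$, so
$Z^2=-1$. For $\PIV$, let $F'$ be the end component adjacent to $D_*'$. Then
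$Z=(2D_*'+F'-2D_*-F_0)/3$ and $Z^2=-4/3$. The integer $H_1\cdot H_2$ therefore
exceeds $\|\vv_1-\vv_2\|^2$ by $0$, $1/2$ or $2/3$. \qed

For $\PVI$, the shift $(1,1,1,1)/2$ of Okamoto has degree one, and the shift
$(0,0,1,1)$ of Garnier has degree two. For $\PV$ and $\PIV$, the biased
transformations have $\|\vs\|^2=1/2$ and $1/3$.

\textit{Remark}. Sign changes, homographies and normal transformations conserve
$D_*$, and the biased ones do not. The biased transformations of $\PV$ and
$\PIV$ are thus not products of the others, which explains why no such relation
was found in \cite[\S6.2]{CM}.

\subsection{The enumeration}

Let
\[
\cA=\Big\{\vz\in\RR^m:\ \sum_a|z_a|<1,\quad z_a>0\hbox{ whenever }n_a=1\Big\}.
\]
The dihedral angles of this polytope are $\pi/2$ or $\pi/3$, so it is an alcove
of the affine Weyl group generated by the reflections in its walls. These
reflections are the sign changes at the values with $n_a=1$, the normal
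transformation, and its conjugates by the remaining sign changes. All the other
elementary maps preserve $\cA$.

Remove from $\RR^m$ those mirrors of this group whose complexification contains
$\vecT$, and let $\cC$ be the closure of the component which contains $\cA$.
For generic $\vecT$, one has $\cC=\RR^m$. Finally, let $L$ be the lattice
$\ZZ^m\cup(\ZZ^m+\vn/2)$ deprived of the integer vectors whose coordinates have
an odd sum.

\statement{Theorem 2}{For every $\vecT$, the map $u\mapsto\vv$ is a bijection
from the transforms of $U$, taken up to a homography, onto $L\cap\cC$. When
$\vecT$ lies on no mirror, the number of transforms of degree $d\ge1$ is given
by Table \ref{TableCount}.}

\begin{table}[ht]
\caption{Number of transformations of degree $d$. Here $r_j(l)$ and $\rho(l)$
count the representations of $l$ as a sum of $j$ squares and by the form
$i^2+ij+j^2$, and $\varepsilon_d$ is $1$ for even $d$ and $2/3$ for odd $d$.}
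\label{TableCount}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|rrrr|}
\hline
 & any $d$ & $d=1$ & $2$ & $3$ & $4$\\ \hline
$\PVI$ & $24\,\varepsilon_d\sum_{j|d,\ j\ {\rm odd}}j$ & 16 & 24 & 64 & 24\\
$\PV$ & $\varepsilon_d\,(r_3(2d)+r_3(2d-1))$ & 12 & 14 & 32 & 12\\
$\PIV$ & $\varepsilon_d\,(\rho(3d)+\rho(3d-2))$ & 8 & 6 & 12 & 6\\
$\PIII$ & $r_2(d)$ & 4 & 4 & 0 & 4\\
$\PII$ & $r_1(d)$ & 2 & 0 & 0 & 2\\ \hline
\end{tabular}
\end{center}
\end{table}

\proof Two transforms are homographic exactly when they are linked in degree
zero. By Theorem 1, the map is well defined and injective.

On the lattice, $N$ is an integer, and it is even on the removed vectors.
Formulae (\ref{eqnormal})--(\ref{eqbiased4}) then show that the elementary maps
preserve both the lattice and the removed set. Hence $\vv\in L$.

A product $\varphi_l\cdots\varphi_1$ defines a sequence of alcoves
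$(\varphi_i\cdots\varphi_1)^{-1}\cA$, each equal or adjacent to the previous
one. A factor is idle exactly when the corresponding step crosses a mirror
through $\vecT$. Reduced products therefore reach all the alcoves contained in
$\cC$, and only these. Since $0\in\bar\cA$, it follows that $\vv\in\cC$.

Conversely, a point of $L\cap\cC$ lies in the closure of such an alcove, so a
reduced product sends it into $L\cap\bar\cA$. This set consists of $0$,
together with $(1/2,1/2,0)$ for $\PV$ and $(\pm1/2,1/2)$ for $\PIV$. The extra
points are sent to $0$ by the biased transformation, preceded if necessary by
the sign change at $\infty$. This proves the surjectivity.

It remains to count the points of $L$ with $\lceil\|\vv\|^2\rceil=d$. For
$\PVI$, they are the integer vectors of squared norm $d$ if $d$ is even, and
the halves of the odd vectors of squared norm $4d$ if $d$ is odd. Jacobi's
formulae for four squares give the result.

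For $\PV$, the vector $(v_\infty+v_0,v_\infty-v_0,v_1)$ runs over $\ZZ^3$
deprived of the classes $(0,0,1)$ and $(1,1,0)$ modulo $2$. The sum of its
squares is $2\|\vv\|^2$, which must be $2d$ or $2d-1$. The removed classes
contain one third of the solutions for odd $d$, and none for even $d$.

For $\PIV$, set $\vv=(i+j/2,\,j/2)$, so that $3\|\vv\|^2=i^2+ij+j^2$ must be
$3d$ or $3d-2$. The removed class is $(i,j)=(1,0)$ modulo $2$, one of the three
classes on which the form is odd, and these are permuted by a rotation of order
three. For $\PIII$ and $\PII$, take as coordinates $(v_\infty\pm v_0)/2$ and
$v_\infty/2$. \qed

In particular, the fourteen transformations of \cite{CDM} exhaust the second
degree for the generic $\PV$. By Legendre's theorem on three squares, the
degrees which the generic $\PV$ misses are the numbers $8\cdot4^j(8l+7)$, the
first one being $56$.

\section{The denominators}
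\label{secDenominators}

\subsection{Their degrees}

Write $f$ in (\ref{eqbira}) as a quotient of two coprime polynomials in $U'$
over $\CC(U,x)$. The factors of the denominator are the equations of those
components of the fibre $u=\infty$ which lie neither in $D$ nor in a fibre of
$U$. The denominator is thus $\Delta_+\Delta_-$, where $\Delta_\pm$ is the
equation of $\tilde E_\infty^\pm$, of degree $k_\pm=H\cdot\tilde E_\infty^\pm$
in $U'$.

If $\infty$ is degenerate for $u$, then $\Delta_+=\Delta_0\Delta_-$, with
$\Delta_0$ the equation of $\tilde C_\infty$. This factor is
\textit{invariant}: by (A), the general solution of $\Delta_0=0$ solves $\Pn$,
so it has the Painlev\'e property. Only the other factors need to be examined.

Let $E=\tilde E_\infty^\pm$, $k=k_\pm$ and $\vz=\varphi^{-1}(\mp\ve_\infty)$.
By the Lemma, $2E\equiv\Omega(\vz)$. Since $E\cdot D=1$, the curve $E$ meets
$D$ transversally at a single point $P$, on a component of multiplicity one.
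Some $E_b^\sigma$ meets this same component, so the parts of $2E-H$ and
$2E_b^\sigma-H$ in $\cD$ have the same square. The squares of these two classes
are $-4-4k$ and $-4$, and the comparison gives
\begin{equation}
2k+\frac1{n_b}=\|\vz\|^2,\qquad E\cdot\xi_a=\frac{z_a}{n_a}.
\label{eqk}
\end{equation}
In particular,
\begin{equation}
k_\pm=\Big\lfloor\tfrac12\|\vs\pm\ve_\infty\|^2\Big\rfloor .
\label{eqkpm}
\end{equation}

A first counterexample to the conjecture comes from $\PII$. Take $\lambda=1$
and apply the normal transformation twice, with a sign change in between:
\[
u=U+\frac NR+\frac{(N+2)R^2}{\Delta_+},\qquad
\Delta_+=R^3-2xR^2-4(UR+N)^2 .
\]
Here $\vs=4$, $d=4$ and $(k_+,k_-)=(3,1)$. The cubic $\Delta_+=0$ is
parametrized by $R=t^2+2x$, $U=t/2-N/R$, and the ODE becomes
\[
t'=\frac{t^2}2+x-\frac{2N(N+2)}{(t^2+2x)^2+4Nt}.
\]
It has movable branch points unless $N(N+2)=0$, that is, unless a factor is
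idle. The general answer is the following.

\statement{Theorem 3}{Let $\Delta=\Delta_\pm$ be a noninvariant irreducible
factor of the denominator, of degree $k\ge1$, and let
$\vz=\varphi^{-1}(\mp\ve_\infty)$. The first order ODE $\Delta=0$ has the
Painlev\'e property if and only if one of the following holds:\\
{\rm (i)} $k=1$;\\
{\rm (ii)} $k=2$, and $\Theta_a=z_a=0$ at two singular values with $n_a=1$;\\
{\rm (iii)} $k=4$, and $\Theta_a=z_a=0$ at three singular values with $n_a=1$.}

The proof occupies the next two subsections. Recall that, at a degenerate
value, $\xi_a=C_a$ and so $z_a=E\cdot C_a$.

\subsection{The local condition}

The curve $E$ is the normalization of $\Delta=0$. It is defined over
$K=\CC(x)$, as is its point $P$, and $U$ makes it a covering of degree $k$ of
the sphere. In a coordinate $t$ on $E$, the ODE reads
$t'=(U'-\partial_xU)/\partial_tU$. By the classical theorem of Fuchs
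\cite{Ince}, it has the Painlev\'e property if and only if it is a Riccati
equation, which means that this vector field has no pole on $E$.

Consider a point of $E$ above a value $a(x)$, singular or not, where
$w=U-a(x)$ (or $1/U$) vanishes to order $e$. The local coordinate $w^{1/e}$
shows that there is no pole if and only if
\begin{equation}
\ord w'\ge e-1 .
\label{eqFuchs}
\end{equation}
Since $E$ does not meet $D_*$, the function $w'$ is finite, and
(\ref{eqFuchs}) holds at every unramified point. This already proves that (i)
is sufficient. For the ramified points, we use that the Painlev\'e flow is
transverse to $E$ outside $D$, by (A) applied to $u$.

\textit{Nonsingular value}. At a ramified point, $\partial_{U'}\Delta=0$.
Differentiating $\Delta=0$ along the locus of this point gives
$\partial_x\Delta+a'\partial_U\Delta=0$. The derivative of $\Delta$ along the
Painlev\'e flow is therefore $w'\partial_U\Delta$. It is not zero by
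transversality, so (\ref{eqFuchs}) fails.

\textit{Nondegenerate singular value}. A point of $E$ which lies on $F_a$ and
on no exceptional curve is unramified, because $E\cdot D=1$. On the exceptional
curves $w'\ne0$. Hence (\ref{eqFuchs}) fails at every ramified point.

\textit{Degenerate value}. Let $i,j,l$ be the local intersection numbers of $E$
with $E_a^-,C_a,F_a$, so that $e=2i+j+l$. One has $l\le1$, and $jl=0$ since
$C_a$ and $F_a$ are disjoint. Moreover $j\le1$: if $E$ were tangent to $C_a$
for generic $x$, the surfaces which they sweep would be tangent, and the flow
would be tangent to the first one. The ramified points are thus those with
$i\ge1$. At these $\ord w'=i+j$, by (\ref{eqchart}) and the neighbouring chart,
and (\ref{eqFuchs}) reads $i+l\le1$.

To summarize, $\Delta=0$ has the Painlev\'e property if and only if
\begin{itemize}
\item[(C)] every ramified point lies above a degenerate value $a$, and is a
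transverse intersection of $E$ with $E_a^-$ outside $D$.
\end{itemize}
The index is then $2$, except at the single point $E_a^-\cap C_a$, where it is
$3$ if $E$ passes there. Note that (C) forces $P$ to be unramified.

Assume (ii) or (iii). At each of the values concerned,
$k=E\cdot F_a+2E\cdot E_a^-$ is even, so $E\cdot F_a=0$ and all the indices are
even. Such a value contributes at least $k/2$ to the total ramification $2k-2$.
Two of them for $k=2$, or three for $k=4$, exhaust this total. All their
indices are therefore $2$, there is no other ramification, and (C) holds.

\subsection{The global condition}

Conversely, assume (C) with $k\ge2$. There are at least two branch values, all
degenerate, so the equation is $\PV$ or $\PVI$. If $k=2$, the two ramified
points have $j=0$, which is (ii). From now on $k\ge3$.

\medskip
\textit{The equation $\PV$}. The branch values are $0$ and $\infty$, so
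$U=t^k$ in a suitable coordinate, and $k=3$. The Riccati equation for $t$ gives
\[
U'/U=c_1t+c_0+c_{-1}/t .
\]
The three points above $U=1$ are not on $F_1$, whose multiplicity in $D$ is
two, so $U'=\mp\lambda$ there. This shows that the $c_i$ do not depend on $x$.
One of the three points is $P$. At the other two, which lie on $E_1^+$ or
$E_1^-$, the definition of the families gives
\[
U'/U=\mp\lambda+(1\mp\Theta_1)(U-1)/x+O((U-1)^2).
\]
The left side is independent of $x$, so the linear term vanishes. The
polynomial $t^2((U'/U)^2-\lambda^2)$, of degree at most four, then has two
double roots and a third root. Hence $U'=\pm\lambda U$ on $E$, which
contradicts $k=3$.

\medskip
\textit{The equation $\PVI$, with at most three branch values}. Choose a
singular value which is not a branch value. After a homography on $U$ and on
$x$, we may assume that it is $x$. A covering branched only above $\infty,0,1$
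has no moduli. There is thus a coordinate $t$ on $E$, defined over the
algebraic closure of $K$, such that $U=\Phi(t)$ with $\Phi\in\CC(t)$. A
conjugation over $K$ fixes $P$ and changes $t$ by an automorphism of the
covering $\Phi$.

Suppose that $P$ is not above $x$. Then $t(P)$ is a constant, and an
automorphism which fixes the unramified point $P$ is the identity. Hence $t$ is
defined over $K$. Since $\Phi(t)=x$ is irreducible over $K$, the $k$ points
above $x$ are conjugate. They all lie on the same one of the curves $E_x^\pm$
(on $C_x$ if $x$ is degenerate), so $|z_x|=k$. Then (\ref{eqk}) gives
$k^2\le2k+1$, which is false.

Therefore $P$ lies above every unbranched singular value, and there are exactly
three branch values. The conjugates of $t(P)$ are all the roots of
$\Phi(t)=x$, so the covering is Galois. A point of index $3$ would be alone in
its fibre, and the covering would be a cyclic cubic, with only two branch
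values. All the indices are thus $2$, and $2k-2=3k/2$ gives $k=4$. Above the
three branch values every point has $j=0$, which is (iii).

\medskip
\textit{The equation $\PVI$, with four branch values}. All the exponents
vanish, which is the case of Picard. Consider on $E$ the quadratic differential
\[
q=\frac{{\rm d}U^2}{U(U-1)(U-x)} .
\]
Its zeros are simple, and they are the points of index $3$. Its poles are
simple, and they are the unramified points above the singular values, namely
$P$ and points of the curves $C_a$. At a pole other than $P$, the function $w$
is a local coordinate and $w'=0$. These poles are thus solutions of the Riccati
equation, and any four of them have a constant crossratio.

Suppose that $q$ has a zero. In the flat metric $|q|$, take a shortest path
from $P$ to the set of zeros. It cannot go through a pole, where the angle is
$\pi$, so it is a straight segment. The $U$-sphere is the quotient of a flat
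torus by $\pm1$, and both ends of the segment lie above half-periods. The
segment is therefore parallel to a period. In this direction, the $U$-sphere is
a flat cylinder bounded by two arcs which join the singular values in pairs,
and the segment projects into these arcs.

A component of the preimage of the open cylinder is a cylinder which avoids the
segment and separates $E$ into two discs. By the Gauss--Bonnet formula, each
disc contains two more poles than zeros. The disc of $P$ contains a zero, so
each disc contains at least two poles other than $P$.

Now continue $x$ along a path on which the modulus of the base cylinder tends
to infinity. The covering is deformed continuously, and the two pairs of poles
remain separated by a cylinder whose modulus tends to infinity. Their
crossratio degenerates, although it is constant. This contradiction shows that
$q$ has no zero.

Consequently $q$ has four poles, and $\sum z_a=3$ with integers $z_a\ge0$.
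Since $\sum z_a^2=2k+1\ge7$, three of the $z_a$ vanish and $k=4$, which is
again (iii). Theorem 3 is proved. \qed

\subsection{Consequences for the conjecture}

Assume first that at most one singular value is degenerate for $U$, and that
$\infty$ is not degenerate for $u$. The denominator of $f$ then satisfies the
conjecture if and only if $k_+\le1$ and $k_-\le1$. The degree $d$ equals
$k_++k_-$, plus one when $D_*$ lies in the fibre $u=\infty$, which only happens
for $\PIV$. The conjecture thus requires $d\le2$, or $d\le3$ for $\PIV$.

For $\PVI$, formula (\ref{eqkpm}) reads $k_\pm=d/2\pm s_\infty$. Under the same
assumption, the conjecture holds exactly for $d\le1$ and for $d=2$ with
$s_\infty=0$. These are the cases of Okamoto and Garnier on which it was based.
It already fails for the Schlesinger shift $(1,1,0,0)$.

For arbitrary exponents, the conjecture requires $k_-\le4$. Then (\ref{eqk})
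gives $\|\vs-\ve_\infty\|\le3$, and so
\[
d\le16 .
\]
This bound is reached. For $\PVI$ with $\vecT=4\ve_\infty$, the vector
$\vv=4\ve_\infty$ belongs to $L\cap\cC$, and it gives $d=16$ and $\vect=0$. The
alcove of $\cC$ at $\vv$ has the vertex $3\ve_\infty$, so after a homography
$\varphi^{-1}(\ve_\infty)=3\ve_\infty$. The denominator is then
$\Delta_0\Delta_-^2$, with $\Delta_-$ in case (iii).

\textit{Remark}. The conditions on $\vecT$ in (ii) and (iii) are also
conditions for the existence of the quadratic and quartic folding
transformations \cite{TOS}.

\section{Contiguity relations of $\PVI$}
\label{secContiguity}

Eliminating $U$ and $U'$ between three transforms $u_1,u_2,u_3$ of a solution
of $\PVI$ gives an irreducible relation without derivatives,
\begin{equation}
G(u_1,u_2,u_3,x)=0 .
\label{eqG}
\end{equation}
The procedure is that of \cite{FGR}, and \cite{CM} carries it out for two first
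degree steps. In general, the difficulty is to exclude that the elimination
produces a power of a relation of lower degree. Let $\theta_{i,a}$ be the
exponents of $u_i$, and $\nu_i=\sum_a\theta_{i,a}^2$.

\statement{Theorem 4}{Assume that $\nu_1,\nu_2,\nu_3$ are distinct and that no
exponent of $u_1$ vanishes. Then $U$ and $U'$ are rational functions of
$(u_1,u_2,u_3,x)$, and
\begin{equation}
\deg_{u_i}G=\|\vv_j-\vv_k\|^2,\qquad\{i,j,k\}=\{1,2,3\}.
\label{eqtriangle}
\end{equation}}

Since $\nu_i=\|\vecT-\vv_i\|^2$ (the norm being extended as a complex quadratic
form), the assumptions hold for generic $\vecT$ as soon as no two of the $u_i$
are homographic.

\medskip
\proof By the proof of Theorem 2, we may replace each $u_i$ by a homographic
one which is obtained with sign changes and normal transformations only. Then
$F_a$ is a simple component of the three fibres $u_i=a$. Take on $F_a$ the
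affine coordinate
\[
y=(U-a)R-\Theta_a\quad(a\ne\infty),\qquad
y=-UR-N-\Theta_\infty\quad(a=\infty).
\]
It does not depend on the signs of the exponents, and $F_a$ meets $E_a^\pm$ at
$y=\mp\Theta_a$. The normal transformation (\ref{eqnormal}) adds $N/2$ to $y$
and $N$ to $\nu=\sum\Theta_a^2$. The coordinate $\zeta=y-\nu/2$ is therefore
the same for the three solutions.

Let $w_i=u_i-a$, or $1/u_i$ if $a=\infty$. The leading term of $w_i$ along
$F_a$ is a section of the conormal bundle, of degree two. Up to a nonzero
factor, it is the polynomial
\[
(\zeta+\nu_i/2)^2-\theta_{i,a}^2=\zeta^2+\nu_i\zeta+\nu_i^2/4-\theta_{i,a}^2 .
\]
Summing over the four values $a$ the determinants of these three polynomials,
one obtains
\[
\sum_a\det\big(1,\ \nu_i,\ \nu_i^2/4-\theta_{i,a}^2\big)
=\det\big(1,\ \nu_i,\ \nu_i^2-\nu_i\big)=\prod_{i<j}(\nu_j-\nu_i)\ne0 .
\]
So there is a value $a$ for which the three polynomials are independent.
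Contracting this $F_a$ produces the vertex of a quadratic cone. Its cotangent
space is the space of sections of the conormal bundle, so $(w_1,w_2,w_3)$
embeds a neighbourhood of the vertex in $\CC^3$.

Let $S'$ be the normalization of the image of $S$ under $(u_1,u_2,u_3)$, let
$\pi:S\to S'$ be the induced map, and $O=\pi(F_a)$. Near $O$, the surface $S'$
is isomorphic to the cone. As $\theta_{1,a}\neq0$, the fibre $u_1=a$ of $S$
consists of $F_a$ and two disjoint exceptional curves. Neither of these two is
contracted by $\pi$, and they give two branches of the fibre $u_1=a$ of $S'$
at~$O$.

Suppose that $O$ has a preimage $Q$ outside $F_a$. Then $Q$ is a smooth point
of the fibre, isolated in $\pi^{-1}(O)$. The map $\pi$ is finite at $Q$, hence
open, so the single branch of the fibre at $Q$ covers both branches at $O$.
This is impossible. Thus $\pi^{-1}(O)=F_a$, and $\pi$ has degree one.

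This proves that $K(u_1,u_2,u_3)=K(U,U')$. The degree of $G$ in $u_i$ is then
the degree of this field over $K(u_j,u_k)$. It equals $H_j\cdot H_k$, which is
$\|\vv_j-\vv_k\|^2$ by the proof of Theorem 1. \qed

Take $u_2=U$ as the central point. Under the assumptions of Theorem 4, the
relation (\ref{eqG}) has first degree in both $u_1$ and $u_3$ if and only if
both steps have first degree. In that case $\vv_1$ and $\vv_3$ have all their
coordinates equal to $\pm1/2$, and the degree in $u_2$ is the number of signs
in which they differ. The contiguity relations of \cite{CM} are therefore, up
to homographies, the only ones which define a birational three-point
recurrence. At the next level, three consecutive Schlesinger transforms obey a
relation of degrees $(2,8,2)$.

\section{Conclusion}

The congruence (\ref{eqcongruence}) shows that the affine representation of a
transformation, once its idle factors are deleted, determines its degree and
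the degrees of its denominators. The normal and biased sequences of Conte and
Musette are the first shell of the set $L$. Their conjecture holds in first
degree, but for each $\Pn$ it holds for only finitely many points of $L$.

Theorem 4 has been established only for $\PVI$, and outside some special values
of the exponents. Extending it to the lower equations would require replacing
the quadratic cone by the higher singularities which the confluence creates.

\begin{thebibliography}{99}

\bibitem{CDM} P.~A.~Clarkson, C.~Dunning and B.~Mitchell, B\"acklund
transformations of the fifth Painlev\'e equation, arXiv:2611.18335 (2026).

\bibitem{CM} R.~Conte and M.~Musette, First degree birational transformations
of the Painlev\'e equations and their contiguity relations, J.~Phys.~A
\textbf{34} (2001) 10507--10522; nlin.SI/0110028.

\bibitem{CM2} R.~Conte and M.~Musette, New contiguity relation of the sixth
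Painlev\'e equation from a truncation, Physica D \textbf{161} (2002) 129--141.

\bibitem{EN} C.~Eagles and J.~Nagloo, On transformations in the second
Painlev\'e family, arXiv:2611.17179 (2026).

\bibitem{FA} A.~S.~Fokas and M.~J.~Ablowitz, On a unified approach to
transformations and elementary solutions of Painlev\'e equations,
J.~Math.~Phys.~\textbf{23} (1982) 2033--2042.

\bibitem{FGR} A.~S.~Fokas, B.~Grammaticos and A.~Ramani, From continuous to
discrete Painlev\'e equations, J.~Math.~Anal.~Appl.~\textbf{180} (1993)
342--360.

\bibitem{Garnier} R.~Garnier, Sur un th\'eor\`eme de Schwarz,
Comment.~Math.~Helv.~\textbf{25} (1951) 140--172.

\bibitem{Ince} E.~L.~Ince, \textit{Ordinary differential equations} (Longmans,
London, 1926), chapters XII and XIII.

\bibitem{KNY} K.~Kajiwara, M.~Noumi and Y.~Yamada, Geometric aspects of
Painlev\'e equations, J.~Phys.~A \textbf{50} (2017) 073001.

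\bibitem{Mase} T.~Mase, Studies on spaces of initial conditions for
nonautonomous mappings of the plane, arXiv:1702.05884 (2017).

\bibitem{NTY} M.~Noumi, K.~Takano and Y.~Yamada, B\"acklund transformations and
the manifolds of Painlev\'e systems, Funkcial.~Ekvac.~\textbf{45} (2002)
237--258.

\bibitem{Okamoto1979} K.~Okamoto, Sur les feuilletages associ\'es aux
\'equations du second ordre \`a points critiques fixes de P.~Painlev\'e,
Japan.~J.~Math.~\textbf{5} (1979) 1--79.

\bibitem{OkamotoStudies} K.~Okamoto, Studies on the Painlev\'e equations,
I, Ann.~Mat.~Pura Appl.~\textbf{146} (1987) 337--381;
II, Japan.~J.~Math.~\textbf{13} (1987) 47--76;
III, Math.~Ann.~\textbf{275} (1986) 221--255;
IV, Funkcial.~Ekvac.~\textbf{30} (1987) 305--332.

\bibitem{RS} P.~Roffelsen and A.~Stokes, On real and imaginary roots of
generalised Okamoto polynomials, arXiv:2402.15887 (2024).

\bibitem{Sakai} H.~Sakai, Rational surfaces associated with affine root systems
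and geometry of the Painlev\'e equations, Commun.~Math.~Phys.~\textbf{220}
(2001) 165--229.

\bibitem{Schlesinger} L.~Schlesinger, \"Uber eine Klasse von
Differentialsystemen beliebiger Ordnung mit festen kritischen Punkten,
J.~reine angew.~Math.~\textbf{141} (1912) 96--145.

\bibitem{Takano} T.~Shioda and K.~Takano, On some Hamiltonian structures of
Painlev\'e systems, I, Funkcial.~Ekvac.~\textbf{40} (1997) 271--291;
T.~Matano, A.~Matumiya and K.~Takano, II, J.~Math.~Soc.~Japan \textbf{51}
(1999) 843--866.

\bibitem{Takenawa} T.~Takenawa, Algebraic entropy and the space of initial
values for discrete dynamical systems, J.~Phys.~A \textbf{34} (2001)
10533--10545.

\bibitem{TOS} T.~Tsuda, K.~Okamoto and H.~Sakai, Folding transformations of the
Painlev\'e equations, Math.~Ann.~\textbf{331} (2005) 713--738.

\end{thebibliography}

\end{document}
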